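# A short proof of the Painlevé property of the generalized Schlesinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volok proved that every solution of the generalized Schlesinger system is meromorphic on the universal cover of the configuration space. The pole orders are arbitrary and there is no condition on the matrices. We give a short proof that uses no monodromy data, local normal forms, vector bundles, factorization theorems or Fredholm determinants. Parallel transport around one triangle gives a linear equation whose coefficients depend only on the initial data. A geometric series reduces this equation to a finite system, and Cramer's rule continues the solution.

## 1. Introduction

### The theorem

Fix integers $m,n\ge1$ and $p_1,\dots,p_n\ge0$. Let
$$\mathcal S=\{t\in\mathbb C^n:\ t_i\ne t_j\text{ for }i\ne j\}.$$
The *generalized Schlesinger system* for $m\times m$ matrices $Q_{j,k}(t)$, where $1\le j\le n$ and $0\le k\le p_j$, is
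$$
dQ_{j,k}=\sum_{i\ne j}\ \sum_{l=0}^{p_j-k}\ \sum_{h=0}^{p_i}(-1)^l\binom{l+h}{l}\,[Q_{i,h},Q_{j,k+l}]\,\frac{d(t_j-t_i)}{(t_j-t_i)^{h+l+1}}. \tag{1}
$$
When all $p_j=0$, this is the classical Schlesinger system. (In [V] the range of $k$ in this formula is misprinted as starting at $1$.)

**Theorem** ([V, Theorem 4]). *Every holomorphic solution of (1) near a point of $\mathcal S$ continues to a meromorphic solution on the universal cover of $\mathcal S$.*

We assume nothing about eigenvalues, resonances or leading coefficients, and we do not assume $\sum_jQ_{j,0}=0$. This generalization of Miwa's theorem is the main goal of [V]. Of the other two results highlighted there, Theorem 3 is a step in its proof, and Theorem 8 describes a special family of solutions.

### Earlier proofs

Miwa [Miw] proved the Painlevé property under non-resonance assumptions.

Malgrange [Ma] proved it for the classical system with arbitrary residues. He constructs a family of vector bundles with connection on $\mathbb P^1$ and proves that the family has a meromorphic trivialization. The same scheme is used for irregular singularities in the second part of [Ma] and by Palmer [P].

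Bolibruch found an elementary proof of the trivialization theorem; see [BIK] and [Mil]. Milanov's lectures [Mil] give the most elementary complete treatment of the classical case that I know. They develop Levelt's local theory, the Birkhoff–Grothendieck theorem with parameters, and Malgrange's construction.

Volok's proof [V], outlined for the classical case in [KV], covers all of (1). It has five stages:

1. Birkhoff's factorization theorem splits off a "principal factor" of the fundamental solution at each pole.
2. The deformations that preserve these factors are shown to be exactly the solutions of (1).
3. A Riemann–Hilbert problem built from the factors is turned into an integral equation, which is solved by Fredholm's series.
4. An index computation and the evenness of the Fredholm determinant show that the result is an invertible solution of the Riemann–Hilbert problem. A solution of (1) is reconstructed from it.
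5. A Möbius transformation and an extra pole are used to remove the condition $\sum_jQ_{j,0}=0$.

### What is new

The theorem is known. The contribution is the proof, which to my knowledge is new. It makes three simplifications.

- **No analysis at the poles.** Our jump matrix is the transport of the *initial* linear system along a short segment away from its poles. This replaces principal factors and local normal forms. The type of the singularities, including the one at infinity, plays no role.
- **No inverse problem is solved.** We start with the given solution and derive a linear equation that it must satisfy. We never need the converse. So there is no existence theorem for a factorization, no index argument, and no reconstruction of a connection with the correct poles.
- **Only a finite determinant occurs.** Using Cauchy's formula on two concentric circles makes the terms of the linear equation decay like $2^{-k}$. A geometric series then eliminates all but finitely many unknowns.

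Several ingredients are borrowed. The disappearance of the $j$-th pole along $x-t_j=\mathrm{const}$ is used in the proof of [V, Lemma 6]. Turning a jump relation into a linear integral equation goes back to Hilbert and Plemelj and is used in [Miw] and [V]; see [CGL] for a modern treatment on unions of circles. Splitting an operator into a small part and a part of finite rank is Schmidt's device [S], familiar from the proof of the analytic Fredholm theorem. We prove everything we need from these sources.

Besides Cauchy's formula, the identity theorem and the monodromy theorem, the proof uses two textbook facts.

**(A)** Let the matrix $C(\lambda,w)$ be continuous for $\lambda\in[0,1]$ and $w$ in a complex manifold, and holomorphic in $w$. Then the solution of $\partial_\lambda G=CG$, $G(0)=I$, exists on $[0,1]$, is invertible, and is holomorphic in $w$. Moreover $\|G^{\pm1}\|\le\exp\sup_\lambda\|C\|$.

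**(B)** (Frobenius.) If a holomorphic matrix $1$-form on a polydisc satisfies $d\omega=\omega\wedge\omega$, then $dY=\omega Y$ has an invertible holomorphic solution there.

We use the operator norm on matrices, the supremum norm on functions, and the maximum norm on $\mathbb C^n$. Circles are oriented counterclockwise.

## 2. Proof of the theorem

For $n=1$ the solutions are constant, so let $n\ge2$. For $a\in\mathcal S$ put
$$r(a)=\tfrac1{10}\min_{i\ne j}|a_i-a_j|.$$
The main point is to continue a solution over a distance that does not depend on the solution.

**Proposition.** *A solution of (1) that is holomorphic near $a$ extends meromorphically to the polydisc $B=\{t:|t-a|<r(a)\}$.*

Steps 1–4 prove the Proposition, and Step 5 deduces the Theorem. Write $r=r(a)$. Fix a smaller polydisc $B_0\subset B$, centred at $a$, such that the solution is holomorphic near $\overline{B_0}$.

### Step 1. Flatness

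Put
$$z_j=x-t_j,\qquad A_j(x,t)=\sum_{k=0}^{p_j}\frac{Q_{j,k}(t)}{z_j^{k+1}},\qquad \omega=\sum_jA_j\,dz_j .$$
Let $\pi_j$ denote the principal part at $x=t_j$ of a rational function of $x$. For $i\ne j$, near $x=t_j$,
$$z_i^{-h-1}=\sum_{l\ge0}(-1)^l\binom{l+h}{l}\frac{z_j^l}{(t_j-t_i)^{h+l+1}}.$$
Hence (1) says exactly that
$$\sum_k z_j^{-k-1}\,dQ_{j,k}=\sum_{i\ne j}\pi_j[A_i,A_j]\;d(t_j-t_i). \tag{2}$$
The rational function $[A_i,A_j]$ vanishes at $\infty$, so it equals $(\pi_i+\pi_j)[A_i,A_j]$. Since $t_j-t_i=z_i-z_j$, we get
$$d\omega=\sum_j\sum_{i\ne j}\pi_j[A_i,A_j]\,dz_i\wedge dz_j=\sum_{i<j}[A_i,A_j]\,dz_i\wedge dz_j=\omega\wedge\omega .$$

### Step 2. A triangle

Fix $j$ and write $s=t-a$. Consider the triangle in $\mathbb C\times\mathbb C^n$ with vertices
$$P_0=(x-s_j,\,a),\qquad P_1=(x,\,a),\qquad P_2=(x,\,t).$$
Put $x_\lambda=x-(1-\lambda)s_j$ and $t_\lambda=a+\lambda s$ for $0\le\lambda\le1$. Along each side, the equation $dG=\omega G$ becomes $\partial_\lambda G=CG$, with $C$ as in the table. Define $F_j$, $U$ and $V_j$ as the values $G(1)$ of the solutions with $G(0)=I$.

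| Side | Coefficient $C$ | $G(1)$ | Range of $x$ | Range of $t$ |
|---|---|---|---|---|
| $P_0\to P_1$ | $s_j\sum_iA_i(x_\lambda,a)$ | $F_j(x,t)$ | $2r\le\lvert x-a_j\rvert\le4r$ | $B$ |
| $P_1\to P_2$ | $-\sum_is_iA_i(x,t_\lambda)$ | $U(x,t)$ | $\lvert x-a_i\rvert\ge2r$ for all $i$, or $x=\infty$ | $B_0$ |
| $P_0\to P_2$ | $\sum_{i\ne j}(s_j-s_i)A_i(x_\lambda,t_\lambda)$ | $V_j(x,t)$ | $\lvert x-a_j\rvert\le4r$ | $B_0$ |

On these ranges, every $z_i$ that occurs in a denominator has modulus at least $r$. By (A), the three functions are holomorphic on neighbourhoods of their ranges, and they and their inverses are bounded on the ranges.

The first row involves only the initial values $Q_{i,k}(a)$. This is why **$F_j$ is defined for all $t\in B$**. In the third row the term $i=j$ is absent, because $z_j$ is constant on that side. This is why **$V_j$ is holomorphic in the whole disc**. Note also that $U$ does not depend on $j$, that $U(\infty,t)=I$, and that $F_j(x,a)=I$.

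Let $x$ be finite with $|x-a_i|\ge2r$ for all $i$, and let $t\in B_0$. The polydisc $\{y:|y-x|<r\}\times B_0$ contains the triangle and meets no pole of $\omega$. With $Y$ given by (B) on this polydisc, the transport along a segment from $P$ to $P'$ is $Y(P')Y(P)^{-1}$. In particular $U(x,t)=Y(x,t)Y(x,a)^{-1}$, so
$$\partial_{t_j}U=-A_jU. \tag{3}$$
Composing the transports along two sides gives the transport along the third:
$$UF_j=V_j\qquad(2r\le|x-a_j|\le4r,\ \ t\in B_0). \tag{4}$$

### Step 3. A linear equation for $U$

Let $\Omega=\{x:|x-a_i|>3r\text{ for all }i\}\cup\{\infty\}$. Let $H(B)$ and $H(B_0)$ be the Banach spaces of bounded holomorphic $m\times m$ matrix functions on $\Omega\times B$ and $\Omega\times B_0$. Thus $U\in H(B_0)$.

For an index $\alpha=(j,k)$ with $1\le j\le n$ and $k\ge0$, and for $f$ in either space, define
$$
(\ell_\alpha f)(t)=\frac1{2\pi\mathrm i}\oint_{|y-a_j|=4r}\frac{f(y,t)F_j(y,t)}{(y-a_j)^{k+1}}\,dy,
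$$
$$
\varphi_\alpha(x,t)=\frac1{2\pi\mathrm i}\oint_{|y-a_j|=2r}\frac{(y-a_j)^kF_j(y,t)^{-1}}{x-y}\,dy .
$$
Then $\varphi_\alpha\in H(B)$. Since $F_j(y,a)=I$, Cauchy's theorem gives $\varphi_\alpha(x,a)=0$. If $M$ bounds all the $F_j^{\pm1}$, then
$$\|\ell_\alpha f\|\le M(4r)^{-k}\|f\|,\qquad\|\varphi_\alpha\|\le2M(2r)^k. \tag{5}$$

For $(x,t)\in\Omega\times B_0$, Cauchy's formula in the exterior of the small circles reads
$$U(x,t)=I+\sum_j\frac1{2\pi\mathrm i}\oint_{|y-a_j|=2r}\frac{U(y,t)}{x-y}\,dy .$$
By (4), $\ell_{(j,k)}U$ is the $k$-th Taylor coefficient of $V_j$ at $a_j$. So on the $j$-th small circle
$$U=V_jF_j^{-1}=\sum_{k\ge0}(\ell_{(j,k)}U)\,(y-a_j)^kF_j^{-1},$$
with uniform convergence. Substituting this into Cauchy's formula gives
$$U=I+\sum_\alpha(\ell_\alpha U)\,\varphi_\alpha\qquad\text{on }\Omega\times B_0. \tag{6}$$
This equation is linear in $U$, and its coefficients are holomorphic on all of $B$.

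### Step 4. Cramer's rule

Choose $N\ge1$ with $2^N\ge8nM^2$. Let $\Lambda$ be the finite set of indices $(j,k)$ with $k<N$, and put
$$Tf=\sum_{\alpha\notin\Lambda}(\ell_\alpha f)\,\varphi_\alpha .$$
By (5), on both $H(B)$ and $H(B_0)$,
$$\|T\|\le n\sum_{k\ge N}2M^22^{-k}\le\tfrac12 .$$
Hence $1-T$ has the inverse $R=1+T+T^2+\cdots$.

The operators $\ell_\alpha$, $T$ and $R$ act for each $t$ separately. They commute with restriction from $B$ to $B_0$, and with left multiplication by matrices depending only on $t$. Put
$$\psi=R(I)\in H(B),\qquad\psi_\alpha=R(\varphi_\alpha)\in H(B).$$
Then $\psi_\alpha(x,a)=0$. With $v_\alpha=\ell_\alpha U$, equation (6) says $(1-T)U=I+\sum_{\alpha\in\Lambda}v_\alpha\varphi_\alpha$. Therefore
$$U=\psi+\sum_{\alpha\in\Lambda}v_\alpha\psi_\alpha\qquad\text{on }\Omega\times B_0. \tag{7}$$

Applying $\ell_\beta$ for $\beta\in\Lambda$ gives the finite system
$$v_\beta=\ell_\beta\psi+\sum_{\alpha\in\Lambda}v_\alpha\,\ell_\beta\psi_\alpha .$$
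Write it as $v(1-L)=c$. Here $v=(v_\beta)$ and $c=(\ell_\beta\psi)$ are block rows, and $L$ is the square block matrix with blocks $L_{\alpha\beta}=\ell_\beta\psi_\alpha$. Both $c$ and $L$ are holomorphic on $B$, and $L(a)=0$. So
$$\Delta=\det(1-L)$$
is holomorphic on $B$, with $\Delta(a)=1$. By Cramer's rule, $\Delta v$ extends holomorphically to $B$. By (7), $\Delta U$ extends holomorphically to $\Omega\times B$.

It remains to read off the $Q_{j,k}$. Let $\mathcal R=\mathcal O(B)[1/\Delta]$. This is a ring of meromorphic functions on $B$, closed under differentiation. In the expansion
$$U=I+u_1(t)x^{-1}+u_2(t)x^{-2}+\cdots$$
at $\infty$, all coefficients have entries in $\mathcal R$. The same holds for $U^{-1}$, whose coefficients are polynomials in the $u_h$. By (3), it also holds for $A_j=-(\partial_{t_j}U)U^{-1}$.

Finally, $Q_{j,k}$ is the coefficient of $x^{-1}$ in the expansion of $(x-t_j)^kA_j$ at $\infty$. So its entries lie in $\mathcal R$. This proves the Proposition.

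### Step 5. Continuation along paths

Consider a *meromorphic* solution on a small polydisc $D$ centred at $b\in\mathcal S$, of radius less than $r(b)/2$. It is holomorphic on a dense open subset of $D$. Since $r$ is continuous, we can choose $a$ in that subset so close to $b$ that
$$\{|t-a|<r(a)\}\supset\{|t-b|<r(b)/2\}.$$
Apply the Proposition at $a$. By the identity theorem, the extension agrees with the given solution on $D$ and still satisfies (1). Thus every meromorphic solution germ at $b$ extends to the polydisc of radius $r(b)/2$ about $b$.

On any path $[0,1]\to\mathcal S$, the function $r$ has a positive lower bound. So every solution germ continues meromorphically along the path in finitely many steps. The monodromy theorem applies to meromorphic germs, since they obey the identity theorem. It gives a single-valued meromorphic solution on the universal cover of $\mathcal S$. $\blacksquare$

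## 3. Complement: arbitrary initial values

The proof of the Theorem is complete. Volok also shows that (1) has a solution with any prescribed initial values. For completeness, here is the standard direct verification in the notation of Step 1.

Let $D_1,\dots,D_n$ be the vector fields on $(t,Q)$-space defined by (1), with $D_it_j=\delta_{ij}$. By the Frobenius theorem for vector fields, a unique local solution passes through every point if these fields commute.

System (1) involves only differences of the $t_i$. Hence $\sum_iD_i=\sum_i\partial/\partial t_i$, and this field commutes with each $D_i$. The commutators $[D_h,D_i]$ annihilate the coordinates $t_j$, so we must show that they annihilate each $A_j$. Writing $D_j=\sum_iD_i-\sum_{i\ne j}D_i$ reduces this to the case where $h,i,j$ are distinct.

For $i\ne j$, equation (2) gives $D_iA_j=\pi_j[A_j,A_i]$. Therefore
$$D_hD_iA_j=\pi_j\Big(\big[[A_j,A_h],A_i\big]+\big[A_j,\pi_i[A_i,A_h]\big]\Big).$$
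We dropped an inner $\pi_j$ in the first term, which is allowed because $A_i$ is holomorphic at $t_j$. Now subtract the same expression with $h$ and $i$ exchanged, and use $(\pi_i+\pi_h)[A_i,A_h]=[A_i,A_h]$. The result is
$$[D_h,D_i]A_j=\pi_j\Big(\big[[A_j,A_h],A_i\big]-\big[[A_j,A_i],A_h\big]+\big[A_j,[A_i,A_h]\big]\Big),$$
which vanishes by the Jacobi identity.

So every Cauchy problem for (1) has a unique local solution. By the Theorem, this solution is meromorphic on the universal cover of $\mathcal S$.

## References

[BIK] A. A. Bolibruch, A. R. Its, A. A. Kapaev, *On the Riemann–Hilbert–Birkhoff inverse monodromy problem and the Painlevé equations*, St. Petersburg Math. J. 16 (2005), 105–142; correction, 18 (2007), 679–680.

[CGL] M. Cafasso, P. Gavrylenko, O. Lisovyy, *Tau functions as Widom constants*, arXiv:1712.08546.

[KV] V. Katsnelson, D. Volok, *Deformations of Fuchsian systems of linear differential equations and the Schlesinger system*, arXiv:math/0506328.

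[Ma] B. Malgrange, *Sur les déformations isomonodromiques, I: Singularités régulières; II: Singularités irrégulières*, in Mathématique et Physique, Progr. Math. 37, Birkhäuser, 1983, 401–438.

[Mil] T. Milanov, *Lectures on Painlevé property for semi-simple Frobenius manifolds*, arXiv:1702.06630.

[Miw] T. Miwa, *Painlevé property of monodromy preserving deformation equations and the analyticity of τ functions*, Publ. RIMS 17 (1981), 703–721.

[P] J. Palmer, *Zeros of the Jimbo, Miwa, Ueno tau function*, arXiv:solv-int/9810004.

[S] E. Schmidt, *Zur Theorie der linearen und nichtlinearen Integralgleichungen, II*, Math. Ann. 64 (1907), 161–174.

[V] D. Volok, *The Schlesinger system and the Riemann–Hilbert problem*, arXiv:math/0309260.
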